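\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
  \newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
  \newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\LL{{\mathbb L}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\L{{\mathcal L}}
\def\N{{\mathcal N}}
\def\O{{\mathcal O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[The entropy formula for curves]{A short proof of the entropy formula for autoequivalences of the derived category of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kikuta proved that the categorical entropy of an autoequivalence of the derived category
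of a complex smooth projective curve is the logarithm of its spectral radius
on the numerical Grothendieck group.
We deduce this theorem from a single inequality for indecomposable sheaves,
which follows from the vanishing of $\Ext^2$.
The argument is the same in every genus, and it uses no description of the autoequivalences
and no notion of stability.
\end{abstract}
\maketitle

\section{Introduction}
Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK} measure the growth of an exact
endofunctor $F$ by counting the cones needed to build $F^nG$ from a split-generator $G$.
The exponential growth rate of this number is the entropy $h(F)$.
In analogy with the theorem of Gromov and Yomdin on topological entropy \cite{Gro,Yom},
Kikuta and Takahashi \cite{Kik,KT} conjectured that, for an autoequivalence of the derived category
of a smooth projective variety, $h(F)$ is the logarithm of the numerical spectral radius.
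The entropy is never smaller than this number \cite{KST}, but it can be larger \cite{Fan1,Ouc}.
For curves, equality was established by Kikuta (Theorem~3.1 in \cite{Kik}).
The purpose of this paper is to give a short proof of that result.

\begin{thm}[Theorem~\ref{main-theorem}]
Every autoequivalence $F$ of the bounded derived category $\D^b(C)$ of a complex smooth projective
curve $C$ satisfies $h(F)=\log\rho([F])$, where $\rho([F])$ is the spectral radius of the action of $F$
on the numerical Grothendieck group $\N(C)$. The number $\rho([F])$ is algebraic.
\end{thm}

The proof in \cite{Kik} starts from the structure of the autoequivalence group.
In genus different from one, it uses the theorem of Bondal--Orlov \cite{BO}.
In genus one, it uses the extension of ${\rm SL}(2,\ZZ)$ given by Fourier--Mukai theory,
the classification of conjugacy classes in ${\rm SL}(2,\ZZ)$ by continued fractions,
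and Atiyah's results on vector bundles.
Several later theorems cover some of the cases.
Elliptic curves are included in the work of Yoshioka \cite{Yok} on abelian surfaces and
simple abelian varieties, and in that of Fan \cite{Fan2} on all abelian varieties.
Both bound dimensions of $\Ext$-groups by Euler characteristics, using the theory of
semihomogeneous sheaves.
Curves of positive genus are included in the work of Yoshida \cite{Yod} on varieties
with finite Albanese morphism, which uses Bridgeland stability conditions
and a normal form for autoequivalences.

We also compare dimensions with Euler characteristics, but for a more elementary reason.
For an indecomposable sheaf $\E$ on any smooth projective curve, we observe that
\begin{equation}\label{intro-ineq}
\min\{\dim H^0(\E),\dim H^1(\E)\}\le\dim\Ext^1(\E,\E).
\end{equation}
Twice the left-hand side is the difference between the total dimension of cohomology and $|\chi(\E)|$,
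while the right-hand side is preserved by autoequivalences.
So this difference stays bounded along the orbit of an invertible sheaf,
and Gelfand's formula gives both bounds for $h(F)$ at once.

The closest earlier argument is that of Kikuta--Shiraishi--Takahashi for finite dimensional
hereditary algebras (Theorem~2.13 in \cite{KST} and the proposition after it).
From it we take the use of indecomposability and of a norm built from the Euler form.
There the generator is projective, so no cancellation occurs in the Euler characteristic.
A curve has no projective generator, and \eqref{intro-ineq} is our substitute.
For an invertible sheaf, \eqref{intro-ineq} follows from the classical fact that an effective divisor
has index of speciality at most the genus. Our proof of it is a standard kind of argument in
hereditary categories (cf.\ Lemma~4.1 in \cite{HR}); the contribution here is its application to entropy.

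Section~2 collects the definitions and the general facts that we use.
Section~3 contains the proof of the theorem.
For completeness, Section~4 reproves the one estimate that we quote from \cite{DHKK}.

\section{Preliminaries}
\subsection{Notations and terminologies}
Varieties are connected and defined over $\CC$, and functors are exact and $\CC$-linear.
For a smooth projective variety $X$, let $\D^b(X)$ be its bounded derived category of coherent sheaves.
We write $\langle M\rangle$ for the thick subcategory generated by an object $M$,
and call $G$ a {\it split-generator} when $\langle G\rangle=\D^b(X)$.

\begin{prop}[Theorem~4 in \cite{Orl}]\label{generator}
If $\O_X(1)$ is very ample, then $\bigoplus_{i=1}^{\dim X+1}\O_X(i)$ is a split-generator of $\D^b(X)$.
\end{prop}

For $M,N\in\D^b(X)$, put
\begin{align*}
\delta'(M,N)&:=\sum_{m\in\ZZ}\dim\Hom(M,N[m]),\\
\chi(M,N)&:=\sum_{m\in\ZZ}(-1)^m\dim\Hom(M,N[m]).
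\end{align*}
The {\it numerical Grothendieck group} $\N(X)$ is $K_0(X)$ modulo the radical of $\chi$.
An autoequivalence $F$ acts on it by an automorphism $[F]$, and $\rho([F])$ denotes the largest
modulus of a complex eigenvalue of $[F]$.

\subsection{Complexity and entropy}
The invariants of \cite{DHKK} depend on a real parameter $t$.
The theorem concerns their values at $t=0$, which are as follows.

\begin{defn}[Section~2 in \cite{DHKK}]
Let $G$ be a split-generator of $\D^b(X)$.
The {\it complexity} $\delta(G,M)$ of an object $M$ is the least length $p$ of a tower
\begin{equation}\label{tower}
0=A_0\longrightarrow A_1\longrightarrow\cdots\longrightarrow A_p\cong M\oplus M'
\end{equation}
in which $M'$ is arbitrary and the cone of each arrow is a shift of $G$.
The {\it entropy} of an autoequivalence $F$ is
\[
h(F):=\lim_{n\to\infty}\frac1n\log\delta(G,F^nG).
\]
\end{defn}

It is shown in Section~2.2 of \cite{DHKK} that the limit exists and does not depend on $G$.
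The next estimate holds on every smooth projective variety; a proof is given in the Appendix.

\begin{prop}[Section~2.3 in \cite{DHKK}]\label{comparison}
Let $G$ be a split-generator of $\D^b(X)$. There is a constant $c\ge1$ such that
$c^{-1}\delta(G,M)\le\delta'(G,M)\le c\,\delta(G,M)$ for all $M\in\D^b(X)$.
Hence every autoequivalence $F$ satisfies
\[
h(F)=\lim_{n\to\infty}\frac1n\log\delta'(G,F^nG).
\]
\end{prop}

\subsection{The case of curves}\label{curves}
Let $C$ be a smooth projective curve of genus $g$. We use two groups of textbook facts.

First, $\Ext^m$ between coherent sheaves on $C$ vanishes for $m\ge2$, and so every object of $\D^b(C)$
is a direct sum of shifted sheaves (Proposition~3.13 and Corollary~3.15 in \cite{Huy}).
Every coherent sheaf is the direct sum of a torsion sheaf and a locally free sheaf.
Thus an indecomposable object of $\D^b(C)$ is, up to shift, a torsion sheaf or a locally free sheaf.

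Second, for objects $M,N$ whose ranks and degrees are $(r,d),(r',d')$, the Riemann--Roch theorem gives
\[
\chi(M,N)=rd'-dr'+(1-g)rr'.
\]
This form on $\ZZ^2$ has determinant $1$. Thus rank and degree identify $\N(C)$ with $\ZZ^2$,
and $\chi$ is non-degenerate on $\N(C)_\RR:=\N(C)\otimes\RR$.

\section{Entropy for curves}
Throughout this section, $C$ is a smooth projective curve of arbitrary genus $g$.

\begin{thm}\label{main-theorem}
For every autoequivalence $F$ of $\D^b(C)$, we have
\[
h(F)=\log\rho([F]),
\]
and $\rho([F])$ is an algebraic number.
\end{thm}

\subsection{Indecomposable objects}

\begin{lem}\label{key}
Let $\L$ be an invertible sheaf and $M\in\D^b(C)$ an indecomposable object. Then
\[
|\chi(\L,M)|\le\delta'(\L,M)\le|\chi(\L,M)|+2\dim\Hom(M,M[1]).
\]
\end{lem}
\begin{proof}
No term changes when $M$ is shifted, so we may assume that $M$ is a sheaf $\E$,
either torsion or locally free.
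Put $a:=\dim\Hom(\L,\E)$ and $b:=\dim\Ext^1(\L,\E)$. Since
\[
\delta'(\L,\E)-|\chi(\L,\E)|=a+b-|a-b|=2\min\{a,b\},
\]
it suffices to show that $b\le\dim\Ext^1(\E,\E)$ whenever $a$ and $b$ are both positive.

As $b=\dim H^1(\L^{-1}\otimes\E)>0$, the sheaf $\E$ is not torsion, so it is locally free.
As $a>0$, there is a non-zero map $\L\to\E$.
It is injective, because $\L$ is invertible and $\E$ is torsion-free.
Applying $\Hom(-,\E)$ to $0\to\L\to\E\to\E/\L\to0$, we get an exact sequence
\[
\Ext^1(\E,\E)\longrightarrow\Ext^1(\L,\E)\longrightarrow\Ext^2(\E/\L,\E)=0.
\]
Hence $b\le\dim\Ext^1(\E,\E)$.
\end{proof}

\subsection{The proof of Theorem~\ref{main-theorem}}
Choose a very ample invertible sheaf $\O_C(1)$, and put $\L_i:=\O_C(i)$ for $i=1,2$.
By Proposition~\ref{generator}, $G:=\L_1\oplus\L_2$ is a split-generator.
The classes $[\L_1],[\L_2]$ have rank one and different degrees, so they form a basis of $\N(C)_\RR$.
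Since $\chi$ is non-degenerate,
\[
\|A\|:=\sum_{i,j=1}^2\bigl|\chi([\L_i],A[\L_j])\bigr|
\]
is a norm on the vector space $\End(\N(C)_\RR)$.

Let $n\ge1$ and $M:=F^n\L_j$. Because $F^n$ is an equivalence, $M$ is indecomposable, and
$\Hom(M,M[1])\cong\Ext^1(\L_j,\L_j)\cong H^1(\O_C)$ has dimension $g$.
Summing Lemma~\ref{key} over the four pairs $(\L_i,F^n\L_j)$ gives
\begin{equation}\label{sandwich}
\|[F]^n\|\le\delta'(G,F^nG)\le\|[F]^n\|+8g.
\end{equation}
The norm $\|[F]^n\|$ is a positive integer, so the right-hand side is at most $(1+8g)\|[F]^n\|$.
By Proposition~\ref{comparison},
\[
h(F)=\lim_{n\to\infty}\frac1n\log\|[F]^n\|=\log\rho([F]).
\]
The last equality is Gelfand's formula $\rho(A)=\lim_n\|A^n\|^{1/n}$,
which holds for every norm on $\End(\N(C)_\RR)$ since all such norms are equivalent.

Finally, $\rho([F])^2=\lambda\bar\lambda$ for eigenvalues $\lambda,\bar\lambda$ of the integer matrix $[F]$,
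so $\rho([F])$ is algebraic. \qed

\begin{rem}
The error term in \eqref{sandwich} is independent of $F$ and $n$.
So the proof gives more than the exponential growth rate:
$\delta(G,F^nG)$ lies between two positive constant multiples of $\|[F]^n\|$.
For abelian varieties, and so for $g=1$, such a comparison is proved in \cite{Fan2}.
\end{rem}

\section{Appendix}
\subsection{The proof of Proposition~\ref{comparison}}
This is the argument of \cite{DHKK}, written with sheaves on $X\times X$ in place of bimodules.

The function $\delta'(G,-)$ is invariant under shifts, subadditive on exact triangles
and additive on direct sums. Applying it to a shortest tower \eqref{tower} gives
\[
\delta'(G,M)\le\delta'(G,G)\,\delta(G,M).
\]

For the other inequality, let $G^*$ be the derived dual of $G$.
It is a split-generator, because duality is an anti-equivalence of $\D^b(X)$.
Arguing in one factor at a time, we see that $\langle G^*\boxtimes G\rangle$ contains
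$A\boxtimes B$ for all $A,B\in\D^b(X)$.
In particular it contains all powers of a very ample sheaf $\O_X(1)\boxtimes\O_X(1)$,
so it equals $\D^b(X\times X)$ by Proposition~\ref{generator}.
Let $\Delta$ be the diagonal, and fix a tower from $0$ to some $\O_\Delta\oplus K'$
whose cones are shifts of $G^*\boxtimes G$. Let $q$ be its length.

Given $M\in\D^b(X)$, apply to this tower the exact functor
$K\mapsto\RR p_{2*}(p_1^*M\otimes^{\LL}K)$, where $p_1,p_2$ are the projections.
This functor sends $\O_\Delta$ to $M$. It sends $G^*\boxtimes G$ to $\RR\!\Hom(G,M)\otimes_\CC G$,
which is a direct sum of $\delta'(G,M)$ shifts of $G$.
By the octahedral axiom, each of the $q$ steps can be refined into $\delta'(G,M)$ steps
whose cones are shifts of $G$. Therefore $\delta(G,M)\le q\,\delta'(G,M)$,
and we may take $c=\max\{q,\delta'(G,G)\}$. \qed

\end{document}
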